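# Nucleon Counting and the Centrality Dependence of $J/\psi$ Production in d$A$ Collisions at RHIC and LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the centrality dependence of the $J/\psi$ d$A$/$pp$ ratio without choosing a parameterization of the nuclear effects. We first show that, if these effects depend only on the average nuclear thickness, no combination of multiple-scattering shadowing, constant absorption and coherent energy loss is steeper than a single exponential. We then derive the exact distribution of the number of binary collisions in $J/\psi$ events for independent target nucleons. It contains an additional term because the nucleons that modify the yield also help to set the centrality. This term raises the slope of the ratio by a factor of about 1.6 in d+Au collisions, so that ordinary shadowing and absorption give the slope previously attributed to a quadratic thickness dependence. We close with predictions for the LHC.

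## 1 Introduction

The first d+Au run at RHIC made it possible to study cold matter effects on the $J/\psi$ as a function of centrality. Vogt [1] described the minimum bias data with shadowing and an absorption cross section of up to 3 mb. Taking shadowing to be linear in the path length [2], she also calculated the dependence on the number of binary collisions, $N\equiv N_{\rm coll}$, at RHIC and the LHC.

Later data called this picture into question. PHENIX found that the forward ratios fall too quickly with centrality for a linear or exponential function of the nuclear thickness, and are closer to a quadratic one [3]. Nagle *et al.* found no satisfactory fit with any EPS09 set and breakup cross section [4]. McGlinchey, Frawley and Vogt needed shadowing proportional to the thickness to the power $15^{+5}_{-4}$ [5], far steeper than the dependence inferred from the $A$ dependence of the parton densities [6]. This nonlinear onset is still quoted [7].

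Here we obtain two general results. The first extends the test of a few trial functions to a sharp bound on all the mechanisms named in the abstract. The second is an exact formula for the effect of the same nucleons entering both the suppression and the centrality.

Counting nucleons is not a new idea. Arleo *et al.* [8] obtained a mean path length for each centrality class from the number of rescattering nucleons, and described the PHENIX data with energy loss. Theirs is the closest earlier work. Nucleon counts also appear in the Monte Carlo calculations of Refs. [4,9]. To our knowledge, the general formula, the separation of the counting term from the geometry, and its identification with the apparent nonlinearity are new.

## 2 Smooth Nuclei

Let the projectile nucleon that makes the $c\overline c$ pair have transverse position $\vec s$, and let $T=T_A(s)$ be the thickness there. In a deuteron the other nucleon is at $\vec s+\vec\xi$, where $\vec\xi$ has distribution $P(\xi)$. Averages over binary collisions are written as

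$$\langle X\rangle=\frac1A\int d^2s\,T_A(s)\int d^2\xi\,P(\xi)\,X .$$

In what we call the smooth treatment, each binary collision is weighted by a local ratio $r(T)$, with $r(0)=1$. The minimum bias ratio and the ratio in a centrality class are then

$$R=\langle r\rangle ,\qquad R_{\rm class}=\frac{\langle a\,r\rangle}{\langle a\rangle},\tag{1}$$

where $a$ is the probability that an event with a binary collision at $\vec s$ falls in the class. Since $T_A$ decreases with $s$, we may regard $a$ as a function of $T$.

### 2.1 Thickness dependence

The usual suppression mechanisms all give a log-convex ratio, meaning that $\ln r$ is convex in $T$. This property is preserved by products and, by Hölder's inequality, by sums with positive weights. It is therefore enough to check the mechanisms one at a time.

For a constant absorption cross section, let $u$ be the fraction of the thickness that the pair still has to cross. Then

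$$r_{\rm abs}=\frac1T\int dz\,\rho_A\,e^{-\sigma_{\rm abs}\int_z^\infty dz'\rho_A}=\int_0^1du\,e^{-u\sigma_{\rm abs}T}.\tag{2}$$

This is a positive sum of exponentials, and remains one when $\chi_c$ and $\psi'$ decays are included.

Gribov–Glauber shadowing, for a long coherence length and imaginary amplitudes, has the form [10]

$$r_{\rm sh}=\frac{\int d\sigma'\,{\cal P}(\sigma')\,2\,(1-e^{-\sigma'T/2})}{T\int d\sigma'\,{\cal P}(\sigma')\,\sigma'} .\tag{3}$$

For any distribution ${\cal P}$ of cross section fluctuations, this is a positive sum of functions of the type (2).

For coherent energy loss we use the quenching weight of Refs. [8,11]. The broadening is $\ell_A^2=\ell_p^2+\hat qT/\rho_0$, where $\ell_p>\Lambda_{\rm QCD}$ and, at small $x$, $\hat q$ is independent of $T$. The probability of losing less than $\varepsilon$ is

$$F(\varepsilon)=\exp\left\{-\frac{N_c\alpha_s}{\pi}\int_\varepsilon^\infty\frac{d\omega}{\omega}\,\ln\left[1+\frac{\hat qT/\rho_0}{\ell_p^2+M_T^2\omega^2/E^2}\right]\right\}.\tag{4}$$

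The logarithm in the integrand is concave in $T$, so $F$ is log-convex. Let $g(\varepsilon)$ be $d\sigma_{pp}/dE$ at $E+\varepsilon$ divided by its value at $E$, set to zero beyond the largest allowed loss. Integration by parts gives

$$r_{\rm loss}=\int g\,dF=\int F\,(-dg).$$

For any falling spectrum this is a positive sum of log-convex functions.

The linear shadowing of Refs. [1,2] is convex but not log-convex. A product of positive, decreasing, convex functions is convex, so every combination that includes it is still convex.

### 2.2 Bounds on the centrality dependence

Fix $0<R<1$, and choose $c$ and $\alpha$ so that $1-cT$ and $e^{-\alpha T}$ both average to $R$. Let $r_*=e^{-\alpha T}$ if $r$ is log-convex, and $r_*=1-cT$ if $r$ is only convex. Then

$$\langle h\,r\rangle\ \ge\ \langle h\,r_*\rangle\quad\text{for every nondecreasing }h(T).\tag{5}$$

The proof is a single-crossing argument [12]. The function $\ln r-\ln r_*$ in the first case, or $r-r_*$ in the second, is convex and vanishes at $T=0$. Its ratio to $T$ is therefore nondecreasing. Since $\langle r-r_*\rangle=0$, there is a $T_*\le T_A(0)$ with $r\le r_*$ below it and $r\ge r_*$ above it. Hence $[h(T)-h(T_*)](r-r_*)\ge0$ everywhere, and averaging gives Eq. (5).

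The acceptance $a$ increases with $T$ for the most central class and decreases for the most peripheral one. Taking $h=\pm a$ gives

$$R_{\rm C}\ge R_{\rm C}[r_*],\qquad R_{\rm P}\le R_{\rm P}[r_*],\qquad R_{\rm CP}\ge R_{\rm CP}[r_*].\tag{6}$$

These bounds are attained by $r=r_*$. The exponential and linear curves that PHENIX drew in the $(R,R_{\rm CP})$ plane [3] are thus boundaries for whole classes of models. The forward data lie on the steep side of both, and no adjustment of the mechanisms in Sect. 2.1 can cross them within the smooth treatment.

The PHENIX 60–88% class omits untriggered events, so its acceptance is only approximately monotonic. This does not affect the bound on $R_{\rm C}$ or the bound on the slope given below. We make no claim for comover or color glass condensate models.

## 3 Discrete Nucleons

Equation (1) would be exact if events were sorted by impact parameter. In practice they are sorted by multiplicity. At fixed impact parameter, an upward fluctuation in the number of nucleons along the path makes an event both more central and more suppressed. We now include this correlation.

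### 3.1 Distribution in $N_{\rm coll}$

We use the Glauber model at large $A$. The target nucleons form a Poisson process, and $T_A$ varies slowly over the range of an $NN$ collision. We write $\sigma\equiv\sigma_{NN}^{\rm in}$. Since $J/\psi$ production is rare, its cross section is a sum over binary collisions. Singling out the target nucleon in one such collision leaves the others Poisson distributed [13].

Call the other nucleons that shadow, absorb or rescatter the pair *active*. Their number $k$ is Poisson distributed with mean $\lambda=\sigma_0T$, for some cross section $\sigma_0$. Let $w_k$ be the mean modification of the yield when $k$ are present, with $w_0=1$. The $w_k$ are otherwise arbitrary, provided they grow at most exponentially. The local ratio is

$$r(T)=\sum_k w_k\,e^{-\lambda}\frac{\lambda^k}{k!}.\tag{7}$$

For example, Eq. (2) corresponds to $\sigma_0=\sigma_{\rm abs}$ and $w_k=1/(k+1)$, while linear shadowing corresponds to $w_k=1-ck/\sigma_0$. Mechanisms acting through separate sets of nucleons give a product.

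Each active nucleon undergoes zero, one or two binary collisions. We take these numbers to be independent of each other and of the modification, with generating function $\varphi(z)$. Let $G(z)$ be the generating function of $N$ at fixed $\vec s$ and $\vec\xi$ for a hard process without nuclear effects. The $J/\psi$ cross section in events with $N$ collisions is then given by

$$\boxed{\ \sum_N z^N\sigma_{J/\psi}(N)=BA\,\sigma^{pp}_{J/\psi}\,\big\langle G(z)\;r\big(\varphi(z)\,T\big)\big\rangle\ }\tag{8}$$

where $B=1$ for protons and $B=2$ for deuterons.

To derive Eq. (8), split $N$ into the collisions of the active nucleons and all the others. Disjoint parts of a Poisson process are independent, so the generating function factorizes. The active part, weighted by the yield, is

$$\sum_k w_k\,e^{-\lambda}\frac{\lambda^k}{k!}\,\varphi^k=e^{-\lambda(1-\varphi)}\,r(\varphi T).$$

The other factor does not involve the $w_k$. Setting all $w_k=1$ shows that its product with $e^{-\lambda(1-\varphi)}$ is $G(z)$. Averaging over the geometry completes the derivation.

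Both $\sigma_0$ and the $w_k$ have dropped out. A smooth calculation is made exact by the replacement $T\to\varphi(z)T$ inside $r$. The minimum bias ratio, at $z=1$, is unchanged. If the $w_k$ depend on the longitudinal profile, as for the growing cross sections of Ref. [1], the same derivation gives the replacement $\rho_A\to\varphi(z)\rho_A$ in the survival probability.

The correction has a definite sign. Suppose that $w_k$ decreases with $k$, and that the probability of entering a class increases with $N$. At fixed geometry that probability also increases with $k$, so its covariance with $w_k$ is negative or zero. Equation (1) omits exactly this covariance. The smooth treatment therefore overestimates $R_{\rm C}$ and, by the same argument, underestimates $R_{\rm P}$.

To measure the size of the effect, let $R(N)$ be the ratio at fixed $N$. Let $\overline N_{J/\psi}$ and $\overline N_0$ be the mean values of $N$ in $J/\psi$ events and in unmodified hard events. We define

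$$D=\frac{R\,(\overline N_0-\overline N_{J/\psi})}{1-R}=-\frac{{\rm Cov}_0\big(R(N),N\big)}{1-R}.\tag{9}$$

The least-squares slope of $R(N)$, weighted by the unmodified yield, is $-(1-R)D/{\rm Var}_0N$. At fixed $R$, ratios of $D$ are therefore ratios of slopes. This remains true when $N$ is replaced by a detector signal whose mean is linear in $N$, however poor its resolution.

We now differentiate Eq. (8) at $z=1$. We have

$$G'(1)=n_0+\sigma\big[T_A(s)+T_A(|\vec s+\vec\xi|)\big],$$

where $n_0$ is the mean number of collisions of the nucleon that was singled out. Both $n_0$ and $\varphi$ may depend on $\vec\xi$, but not on $\vec s$. Define

$$\widetilde T(s)=\int d^2\xi\,P(\xi)\,T_A(|\vec s+\vec\xi|),\qquad U=T+\widetilde T,\qquad\kappa=\langle\varphi'(1)\rangle ,$$

with $\widetilde T=0$ for protons. Then

$$\overline N_0=\langle n_0\rangle+\sigma\langle U\rangle,\qquad R\,\overline N_{J/\psi}=R\langle n_0\rangle+\sigma\langle rU\rangle+\kappa\langle Tr'\rangle ,$$

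and hence

$$D=D_0+\kappa D_1,\qquad D_0=\sigma\,\frac{R\langle U\rangle-\langle rU\rangle}{1-R},\qquad D_1=-\frac{\langle T\,r'(T)\rangle}{1-R}.\tag{10}$$

Here $D_0$ is the smooth result and $\kappa D_1$ is the counting term. The only new quantity is $\kappa$, the mean number of binary collisions of an active nucleon.

Since $U$ increases with $T$, Eq. (5) gives $D_0\le D_0[r_*]$. For convex $r$ we also have $1=r(0)\ge r-Tr'$, so that $D_1\le1$. Every convex model thus obeys

$$D\le\sigma\left(\frac{\langle TU\rangle}{\langle T\rangle}-\langle U\rangle\right)+\kappa ,\tag{11}$$

with equality for the linear law.

### 3.2 Results at RHIC

We first estimate $\kappa$. An active nucleon must overlap the partons that make the pair. We therefore take its distance $b$ from the projectile nucleon to be distributed as in a hard gluon collision, $\propto\exp(-b^2/4B_g)$ with $B_g\approx4$ GeV$^{-2}$ [14]. For black disk collisions, that projectile nucleon strikes it with probability

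$$f=1-e^{-\sigma/4\pi B_g}.$$

This is 0.88 for $\sigma=42$ mb and 0.98 for 76 mb. The second nucleon of a deuteron adds roughly 0.2 at RHIC. We use $\kappa=1$ as a reference value.

For gold we take a Woods–Saxon density with radius 6.38 fm and diffuseness 0.54 fm. For the deuteron we take the Hulthén wave function $(e^{-0.228x}-e^{-1.18x})/x$, with the separation $x$ in fm. The profiles in Table 1 were evaluated by hand quadrature. The averages follow from the rule

$$\int_0^\infty s\,ds\,X(s)\simeq \frac{X(0)}{12}+\sum_{j\ge1}jX(j),$$

with $s$ in fm, which returns $A=197$ to 0.1%.

**Table 1.** Gold thickness functions in fm$^{-2}$.

| $s$ (fm) | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $T$ | 2.158 | 2.131 | 2.046 | 1.894 | 1.654 | 1.275 | 0.716 | 0.221 | 0.044 | 0.007 |
| $\widetilde T$ | 1.82 | 1.79 | 1.70 | 1.53 | 1.30 | 1.00 | 0.69 | 0.42 | 0.22 | 0.11 |

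In fm$^{-2}$, we find

$$\langle T\rangle=1.486,\qquad \frac{\langle T^2\rangle}{\langle T\rangle}=1.692,\qquad \frac{\langle T^3\rangle}{\langle T^2\rangle}=1.788,$$

$$\langle U\rangle=2.711,\qquad \frac{\langle TU\rangle}{\langle T\rangle}=3.067,\qquad \frac{\langle T^2U\rangle}{\langle T^2\rangle}=3.241 .$$

Table 2 gives the resulting slopes for $R=0.70$, a value representative of forward rapidity. We estimate the quadrature errors at a few percent.

**Table 2.** The slopes of Eq. (10) for $\sigma=42$ mb and $R=0.70$. In the last row the first factor averages to 0.87.

| $r(T)$ | $D_0$ ($p$Au) | $D_0$ (dAu) | $D_1$ | $D$ (dAu, $\kappa=1$) |
|---|---|---|---|---|
| $e^{-\alpha T}$, $\alpha=0.246$ fm$^2$ | 0.78 | 1.35 | 0.81 | **2.16** |
| $(1-cT)\,r_{\rm abs}$, $\sigma_{\rm abs}=3$ mb, $c=0.0945$ fm$^2$ | 0.79 | 1.36 | 0.82 | **2.18** |
| $1-cT$ | 0.87 | 1.50 | 1 | **2.50** |
| $1-cT^2$, smooth | 1.27 | **2.23** | – | – |
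| $(1-cT^{15})\,e^{-\alpha T}$, $\alpha=0.16$ fm$^2$, smooth | 1.3 | **2.3** | – | – |

In the smooth treatment of d+Au collisions, no log-convex model can exceed $D=1.35$ and no convex model can exceed 1.50. The quadratic law suggested by PHENIX has $D=2.23$. The last row illustrates the form favored in Ref. [5], with absorption providing most of the suppression. Its parameters are our choice, and it gives a similar slope.

The counting term closes this gap. The second row is the model of Ref. [1], linear shadowing with 3 mb absorption. Its slope rises from 1.36 to 2.18, and stays between 2.0 and about 2.3 for $0.8<\kappa<1.2$. With $\kappa=1$, the slopes in the first three rows increase by factors of 1.6–1.7 in d+Au and 2.0–2.2 in $p$+Au collisions. A smooth analysis of events produced by ordinary shadowing and absorption would thus need a roughly quadratic law to match their d+Au slope.

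Nagle *et al.* [4] counted nucleons in a tube and found little change from the smooth curves. Their tube has an area of 95 mb, so that $f\le42/95=0.44$. They also describe forming class averages from the distribution of $s$ in each class, a step which by itself removes the counting term. We cannot tell from the publication how much of the correlation was retained. The calculation of Ref. [8] keeps it in the mean path length and does reproduce the measured centrality dependence. Equation (10) shows that this steepening is not specific to energy loss.

### 3.3 Predictions for the LHC

At the LHC, $f\simeq1$. For a proton beam we then have $\varphi=z$ and $G=z\,e^{-(1-z)\sigma T}$. The Taylor expansion

$$e^{z\sigma T}r(zT)=\sum_{j}\frac{(z\sigma T)^j}{j!}\left[\Big(1+\frac1\sigma\frac{d}{dT}\Big)^{j}r\right]_{T=0}$$

shows that the geometry cancels in the ratio at each order in $z$:

$$R(N)=\left[\Big(1+\frac1\sigma\frac{d}{dT}\Big)^{N-1}r\right]_{T=0}.\tag{12}$$

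Thus $R(1)=1$ and, at a given energy and rapidity, $R(N)$ is the same for all nuclei that share the function $r$. For the model of Ref. [1] with constant absorption, and $p=\sigma_{\rm abs}/\sigma$,

$$R(N)=\frac{1-(1-p)^N}{Np}-\frac c\sigma\,\frac{1-(1-p)^{N-1}}{p}.\tag{13}$$

The first term is the familiar survival probability for $N$ nucleons in a row.

We approximate lead by $T_{\rm Pb}(s)=0.98\,T_{\rm Au}(s/1.04)$ and use $\sigma=76$ mb, as in Ref. [1]. We again take $R=0.70$, close to the forward $p$+Pb measurement [15]. Equation (12) gives $R(N)=0.967^{N-1}$ for the exponential law and $R(N)=1-0.0271(N-1)$ for the linear law. These are shown in Table 3.

**Table 3.** The $p$Pb/$pp$ ratio for $R=0.70$.

| $N$ | 1 | 5 | 10 | 15 | 20 | smooth lower limit |
|---|---|---|---|---|---|---|
| exponential | 1 | 0.87 | 0.74 | 0.63 | 0.53 | 0.59 |
| linear | 1 | 0.89 | 0.76 | 0.62 | 0.48 | 0.56 |

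The last column is $r_*(T_A(0))$. By the argument of Sect. 2.2, no decreasing log-convex model (first row) or convex model (second row) can fall below it in the smooth treatment, for any event selection. The exact ratios are below it at $N=20$. A comparison with data requires folding with the response of the centrality detector.

The values of $D_0$ in Table 2 scale by about 1.77, while $D_1$ is unchanged. With $\kappa=1$, the slope is about 60% larger than the smooth result in $p$+Pb collisions. It is about 35% larger in the 6.2 TeV d+Pb collisions considered in Ref. [1].

## 4 Summary

Multiple-scattering shadowing, constant absorption and coherent energy loss are all log-convex in the nuclear thickness. In the smooth treatment, their centrality dependence is therefore sharply bounded by that of an exponential. The exact result, Eq. (8), adds a counting term that leaves the minimum bias ratio unchanged. With this term, linear shadowing and 3 mb absorption give nearly the same d+Au slope as the quadratic law inferred from the PHENIX data.

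The bounds and Eqs. (8)–(13) are exact under the stated assumptions. The numbers rely on an estimate of $\kappa$ and neglect correlations between nucleons, which can reduce the fluctuations. We have compared slopes and have not refitted the four PHENIX centrality classes with the detector response. Until such a fit includes the counting term, the steep forward centrality dependence should not be taken as evidence for a nonlinear onset of gluon shadowing.
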